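\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\oM}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\node}{\mathrm{node}}
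\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Curves with colliding points: initial contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Olsson and Webb that a contraction of marked nodal curves lifts to an initial contraction of generalized log twisted curves. The proof treats nodes and markings together and uses no structure theory for contractions. Over an arbitrary base it gives a necessary and sufficient condition for an initial contraction to exist. This condition always holds over locally noetherian schemes and over local rings. An example shows that it can fail otherwise, so the original statement needs a hypothesis on the base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Olsson and Webb \cite{OW} defined generalized log twisted curves in order to put stack structure on nodal curves whose markings may collide, as they do in Hassett's moduli spaces \cite{Hassett}. For disjoint markings one recovers the twisted curves of \cite{AV,AOV}, in the logarithmic form of \cite{LogTwisted}. The central theorem of \cite{OW} lifts a contraction of the underlying nodal curves to a universal contraction of generalized log twisted curves. These lifts enter the theory of stable maps developed in \cite{OW2}.

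We give a new proof of that theorem, in three steps.
\begin{itemize}
\item We extend a contraction $q$ to the canonical log structures by passing to a versal family, where the extension is pullback of functions.
\item We record all the twisting on a curve by one sheaf of finite abelian groups, its \emph{type}, and show that lifts of $q$ are governed by an inclusion of types $q^*\sB\subset\sA$.
\item We obtain the universal lift by adding up all such $\sB$.
\end{itemize}

\subsection{Contractions}
A contraction $\bC\to\bD$ of generalized log twisted curves, lying over $q:C\to D$, is \emph{initial} if every contraction $\bC\to\bE$ whose coarse map factors through $q$ factors uniquely through $\bC\to\bD$. The definitions are recalled in \ref{D:glt} and \ref{D:contraction}.

\begin{thm}\label{T:intro}
Let $\bC$ be a generalized log twisted curve over a scheme $S$ which is locally noetherian or is the spectrum of a local ring. Then every contraction $q:C\to D$ of its underlying marked curve extends to an initial contraction $\bC\to\bD$.
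\end{thm}

The statement in \cite[1.5 and 6.15]{OW} has no hypothesis on $S$. We do not prove it in that form, because in that form it is false: \ref{E:counter} is a counterexample over a non-noetherian affine scheme. The precise version \ref{T:main} of our theorem allows any scheme $S$ and constructs the initial contraction in every case in which one exists. Even over $\mathbf{A}^1$ the construction has to differ from that of \cite{OW}, as we explain in \ref{E:line}.

\subsection{A word on earlier work}
The only earlier argument known to us is the one in \cite[\S\S4--6]{OW}. It factors $q$ into contractions of single rational tails and bridges, using stabilization of weighted stable maps, and models these by log blowups. It extends $q$ to log structures using \cite[B.6]{AMW} and a computation in the Picard group of a tree of rational curves. It then works with the resulting formulas on dual graphs. None of this is needed here. The only fibers of $q$ whose geometry we examine are those where $C$ has at most one node.

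From \cite{OW} we take the definitions, the idea of finding the new base log structure inside the old one, and the description of admissible monoids by finite groups, which we reprove. The deformation argument in \ref{L:smooth} is classical; see \cite{Ran} and \cite[Tag 0E3X]{stacks}. A related stack of contractions appears in \cite{AW}. The divisorial description of log structures on versal curves is also standard \cite{FKato}. Finally, the proof of \ref{P:key} uses the fact that a piecewise linear function is determined by its slopes and one value, a point of view familiar from logarithmic Gromov--Witten theory \cite{GS}.

\subsection{Organization of the paper}
Section \ref{S:glt} introduces types. As a byproduct we recover the algebraicity theorem \cite[1.3]{OW}. Section \ref{S:log} extends contractions to log structures, Section \ref{S:initial} proves the theorem, and Section \ref{S:base} contains the examples.

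\subsection{Notation and conventions}
Sheaves are \'etale sheaves, and stalks and fibers are taken at geometric points. For a log structure $M$ we put $\oM=M/\sO^*$ and $\oM_\Q=\oM^{\gp}\otimes\Q$.

A \emph{prestable curve} $f:C\to S$ is a proper, flat, finitely presented algebraic space whose fibers are connected nodal curves. Fix $n\geq0$. A \emph{marked curve} is a prestable curve with $n$ sections of its smooth locus, which may meet. A \emph{contraction} $q:(C,\{s_i\})\to(D,\{t_i\})$ of marked curves is a surjective $S$-morphism with $qs_i=t_i$ for which $\sO_D\to Rq_*\sO_C$ is an isomorphism.

\section{Generalized log twisted curves}\label{S:glt}

In this section we recall the objects of \cite{OW} and collect their discrete invariants in a single sheaf. Let $(f:C\to S,\{s_i\})$ be a marked curve.

\subsection{Canonical log structures}\label{SS:charts}
By \cite{FKato} and \cite[1.2]{Tohoku} there are canonical fine log structures $M_{C\to S}$ on $S$ and $M_C^{\node}$ on $C$, and a morphism $f^*M_{C\to S}\to M_C^{\node}$, all compatible with base change. They have the following charts. Near a node $\nu$ of a fiber $C_{\bar s}$ the curve has an \'etale local equation $z_\nu w_\nu=\tau_\nu$ with $\tau_\nu\in\sO_{S,\bar s}$. The free monoid on symbols $\delta_\nu\mapsto\tau_\nu$ is a chart for $M_{C\to S}$ near $\bar s$, and for $M_C^{\node}$ at smooth points of $C_{\bar s}$. At $\nu$ one replaces $\delta_\nu$ by two generators
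\[
u_\nu\mapsto z_\nu,\qquad v_\nu\mapsto w_\nu,\qquad\text{with}\quad u_\nu+v_\nu=\delta_\nu .
\]
The nodes form a closed subspace $Z_C\subset C$, finite and unramified over $S$, and $\oM_{C\to S}$ is the direct image of the constant sheaf $\N$ on $Z_C$. Let $\delta_C=\sum_\nu\delta_\nu$ be its global section given by the constant function $1$.

The Cartier divisor $s_i$ defines a log structure $M^{s_i}$ with characteristic sheaf $s_{i*}\N$, whose generator we call $e_i$. Let $M_C^i$ be the coproduct of $M_C^{\node}$ and $M^{s_i}$, and let $M_C$ be the coproduct of $M_C^{\node}$ and all the $M^{s_i}$. Thus $\oM_C=\oM_C^{\node}\oplus\bigoplus_i s_{i*}\N$.

\begin{defn}[{\cite[\S2]{OW}}]\label{D:glt}
A \emph{generalized log twisted curve} $\bC$ over $S$ is a marked curve $(C,\{s_i\})$ with two further pieces of data.
\begin{enumerate}
\item[(i)] A morphism of fine log structures $\ell_C:M_{C\to S}\to M'_{C\to S}$ which is \emph{simple}: on stalks of characteristic sheaves it has the form $\bigoplus\N\delta_\nu\subset\bigoplus\N\,\delta_\nu/c_\nu$ for positive integers $c_\nu$.
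\item[(ii)] A subsheaf $\sN\subset\bigoplus_i s_{i*}\Q_{\geq0}$ which is \emph{admissible}: locally it is the image $\sN_N$ of the constant sheaf on an admissible monoid $N$. Here $N\subset\Q^n_{\geq0}$ is called admissible if it is finitely generated, is saturated, and contains $\N^n$.
\end{enumerate}
\end{defn}

\begin{pg}\label{P:MC}
Generators of a stalk of a fine characteristic sheaf generate it nearby, so $\nu\mapsto c_\nu$ is locally constant on $Z_C$. Let $\oM_{\bC}\subset\oM_{C,\Q}$ be the sheaf of monoids generated by $f^{-1}\oM'_{C\to S}$, by $\sN$, and near each node by $u_\nu/c_\nu$ and $v_\nu/c_\nu$. Its stalk at a smooth point $x\in C_{\bar s}$ is $\oM'_{C\to S,\bar s}\oplus\sN_x$. Its stalk at a node $\nu$ is free on $u_\nu/c_\nu$, $v_\nu/c_\nu$ and the $\delta_{\nu'}/c_{\nu'}$ with $\nu'\neq\nu$.

The characteristic sheaf of the log stack attached to $\bC$ in \cite[\S3]{OW} is the pullback of $\oM_{\bC}$. We will not need the stack itself.
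\end{pg}

\subsection{Types}
Consider the sheaf of slopes modulo integers,
\[
T_C:=\oM_{C,\Q}\big/\bigl(\oM_C^{\gp}+f^{-1}\oM_{C\to S,\Q}\bigr).
\]
On the smooth locus it is $\bigoplus_i s_{i*}(\Q/\Z)$. Near a node $\nu$ it is the constant sheaf $(\Q/\Z)u_\nu$ on $Z_C$, extended by zero.

\begin{defn}
A \emph{type} on $C$ is a subsheaf of groups of $T_C$ which is locally generated by finitely many sections.
\end{defn}

\begin{lem}\label{L:types}
Types $\sA$ on $C$ correspond bijectively to pairs $(c,\sN)$, where $c:Z_C\to\Z_{>0}$ is locally constant and $\sN$ is an admissible sheaf. Here $c_\nu$ is the order of $\sA_\nu$, and $\sN$ is the preimage of $\sA$ in $\bigoplus_i s_{i*}\Q_{\geq0}$.
\end{lem}

\begin{proof}
The nodes and the markings form disjoint closed sets, and the claim is clear along the nodes.

The admissible monoids are exactly the preimages in $\Q^n_{\geq0}$ of the finite subgroups of $(\Q/\Z)^n$. Indeed, if $N$ is admissible then $N^{\gp}/\Z^n$ is finite, and any element of $N^{\gp}\cap\Q^n_{\geq0}$ has a positive multiple in $\N^n$ and so lies in $N$. Conversely, such a preimage is saturated, and is generated by $\N^n$ and its finitely many elements in $[0,1)^n$. This correspondence commutes with coordinate projections. Hence admissible sheaves correspond to the subsheaves of $\bigoplus_i s_{i*}(\Q/\Z)$ which are locally images of finite subgroups of $(\Q/\Z)^n$. These are the locally finitely generated subsheaves, because the constant sheaf $(\Q/\Z)^n$ surjects onto $\bigoplus_i s_{i*}(\Q/\Z)$.
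\end{proof}

\begin{pg}
In particular a generalized log twisted curve $\bC$ has a type $\sA_{\bC}$. The stalks listed in \ref{P:MC} show three things. The sheaf $\oM_{\bC}$ consists of the sections of $\oM_{\bC}^{\gp}$ with nonnegative coordinates. Its image in $T_C$ is $\sA_{\bC}$. And the sequence
\begin{equation}\label{E:exact}
0\to f^{-1}\bigl(\oM_{C\to S,\Q}/(\oM'_{C\to S})^{\gp}\bigr)\to\oM_{C,\Q}/\oM_{\bC}^{\gp}\to T_C/\sA_{\bC}\to0
\end{equation}
is exact.
\end{pg}

The next result is \cite[1.3]{OW}, and the open cover in its proof is the one found there. It is not used later.

\begin{cor}
Generalized log twisted curves of genus $g$ and their isomorphisms form a smooth algebraic stack, locally of finite type over $\Z$.
\end{cor}

\begin{proof}
Triples $(C,\{s_i\},\ell_C)$ form such a stack $\mathfrak M$. For $n=0$ this is \cite[A.5 and A.6]{AOV}, and in general one takes a fiber power of the smooth locus of the universal curve. Adding $\sN$ gives a stack, since admissibility is a local condition.

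Two types with the same stalk at a point agree near that point. As $f$ is proper, the condition $\sN=\sN_N$ therefore defines an open substack for each admissible monoid $N$, and this substack is isomorphic to $\mathfrak M$. These substacks cover, since on a fiber one can take $N=\bigoplus_x\sN_x$, the sum over the distinct marked points.
\end{proof}

\section{Contractions of log curves}\label{S:log}

The definition of a contraction $\bC\to\bD$ refers to a commutative square
\begin{equation}\label{E:square}
\vcenter{\xymatrix@C=4em{
(C,M_C)\ar[r]^-{(q,q^\flat)}\ar[d]&(D,M_D)\ar[d]\\
(S,M_{C\to S})\ar[r]^-{(\mathrm{id},\phi_q)}&(S,M_{D\to S})}}
\end{equation}
extending the coarse contraction $q$. In this section we construct it. We write $\bar q$ and $\bar\phi_q$ for the maps induced on characteristic sheaves and for their $\Q$-linear extensions.

\begin{prop}\label{P:log}
One can attach a square \eqref{E:square} to every contraction of marked curves, compatibly with base change, identities and composition, so that the following hold.
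\begin{enumerate}
\item[(i)] The map $q^\flat$ sends $q^*M_D^{\node}$ into $M_C^{\node}$ and each $q^*M_D^i$ into $M_C^i$.
\item[(ii)] We have $\bar q(e_i)\in e_i+\oM_C^{\node}$.
\item[(iii)] On each fiber, $\bar\phi_q(\delta_\mu)=\sum_{\nu\in J(\mu)}\delta_\nu$, where the sets $J(\mu)$ of nodes of $C$, indexed by the nodes $\mu$ of $D$, are nonempty and pairwise disjoint. In particular $\bar\phi_q$ is injective.
\end{enumerate}
\end{prop}

The square used in \cite{OW} is specified there as the only one respecting each $M^i$ (see \cite[5.12]{OW}), so it is the same as ours.

\subsection{Versal families}\label{SS:versal}
Let $\fP$ be the stack of marked curves. Call a marked curve $C/S$ \emph{versal} if $S\to\fP$ is smooth; here we allow $S$ to be an algebraic space. We use two standard facts.
\begin{itemize}
\item The stack $\fP$ is algebraic and smooth over $\Z$, and for a versal curve the $\tau_\nu$ are part of a regular system of parameters of $\sO_{S,\bar s}$ (\cite[\S1]{DM}, \cite[\S5]{LogTwisted}). Forgetting the markings is a smooth morphism, so they play no role in this.
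\item For prestable curves $C$ and $D$ over $S$, the functor of $S$-morphisms $C\to D$ is an algebraic space locally of finite presentation over $S$ \cite[Tag 0D1C]{stacks}.
\end{itemize}

\begin{lem}\label{L:smooth}
Contractions $C\to D$ of marked curves form an algebraic stack $\fQ$, and the morphism $\fQ\to\fP$ which remembers $C$ is smooth.
\end{lem}

\begin{proof}
By \ref{SS:versal}, morphisms $q$ from a marked curve $C$ to a prestable curve $D$ form an algebraic stack locally of finite type over $\Z$. The cone $K$ of $\sO_D\to Rq_*\sO_C$ commutes with base change, because $C$ and $D$ are flat over $S$. For noetherian $S$ it has bounded coherent cohomology, so it vanishes after a base change $S'\to S$ exactly when $S'$ avoids the closed image of its support. Vanishing of $K$ forces $q$ to be surjective. It is also an open condition that the $qs_i$ lie in the smooth locus. Thus $\fQ$ is an open substack.

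For smoothness, let $A'\to A$ be a surjection of artinian local rings with residue field $k$, whose kernel $\mathfrak a$ is killed by the maximal ideal. Let $q:C\to D$ be a contraction over $A$, and let $C'$ be a lift of the marked curve $C$ to $A'$. These curves are schemes. On the topological space of $D$ put $\sO_{D'}=q_*\sO_{C'}$. Since $Rq_*\sO_{C_k}=\sO_{D_k}$, pushing forward $0\to\mathfrak a\otimes_k\sO_{C_k}\to\sO_{C'}\to\sO_C\to0$ gives an exact sequence
\[
0\to\mathfrak a\otimes_k\sO_{D_k}\to\sO_{D'}\to\sO_D\to0 .
\]
So $D'$ is a flat lift of $D$, and $C'\to D'$ lifts $q$. It lies in $\fQ$ by openness.
\end{proof}

\begin{proof}[Proof of \ref{P:log}]
Assume first that $C$ is versal. Let $S^\circ\subset S$ be the dense open set over which $C$ is smooth, and put $C^\circ=f^{-1}(S^\circ)$. At each point, the nonunits in the charts for $M_{C\to S}$, $M_C^{\node}$ and $M_C^i$ are part of a regular system of parameters. By unique factorization, these three log structures are the subsheaves of $\sO$ of functions invertible on $S^\circ$, $C^\circ$ and $C^\circ\setminus s_i$ respectively. Consequently:
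\begin{itemize}
\item[($*$)] each of them receives exactly one morphism from any log structure that is trivial on the corresponding open set, namely the structure map to $\sO$.
\end{itemize}

If $q$ contracts no component of a fiber $C_{\bar s}$, then $q$ is finite over a neighborhood of $\bar s$. It is an isomorphism there, because $q_*\sO_C=\sO_D$. This applies whenever $C_{\bar s}$ is irreducible, so $q$ is an isomorphism over $S^\circ$. Now ($*$) gives unique morphisms
\[
M_{D\to S}\to M_{C\to S},\qquad q^*M_D^{\node}\to M_C^{\node},\qquad q^*M^{t_i}\to M_C^i,
\]
and shows that the first two are compatible. Since $M_D$ is a coproduct, there is exactly one square \eqref{E:square} satisfying (i).

The coefficient of $e_i$ in $\bar q(e_i)$ is a locally constant function on $S$ which equals $1$ on $S^\circ$. This proves (ii).

Morphisms of log structures preserve nonunits, so each $\bar\phi_q(\delta_\mu)$ is nonzero. For (iii) it therefore suffices to show that the locally constant function $\bar\phi_q(\delta_D)$ on $Z_C$ is at most $1$. By versality, the nodes which are alone in their fibers are dense in $Z_C$. So let $C_{\bar s}$ have exactly one node. If no component is contracted, then $q$ and $\phi_q$ are isomorphisms near $\bar s$, and the value is $1$. Otherwise $C_{\bar s}$ consists of two smooth components $A$ and $P$ meeting at one point, with $P$ contracted and $A$ finite over $D_{\bar s}$. Functions on $P$ are constant, so $\sO_{D_{\bar s}}=q_*\sO_{C_{\bar s}}=q_*\sO_A$. Hence $D_{\bar s}\simeq A$ has no node, and the value is $0$.

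For the general case choose a smooth cover $W\to\fQ$ by a scheme. By \ref{L:smooth} the source curves over $W$ and over $W\times_{\fQ}W$ are versal. By uniqueness, the two pullbacks to $W\times_{\fQ}W$ of the square over $W$ agree. Any $S\to\fQ$ lifts to $W$ \'etale locally, so the pulled back squares glue to a square over $S$. It satisfies (i)--(iii) and commutes with base change.

Finally, the stack of composable pairs $C\to D\to E$ is smooth over $\fQ$ via $C\to D$, since this projection is a base change of $\fQ\to\fP$. Compatibility with composition, and likewise with identities, can therefore be checked when $C$ is versal. There it follows from uniqueness.
\end{proof}

\section{Contractions of generalized log twisted curves}\label{S:initial}

In this section we express the definition of a contraction in terms of types and deduce the theorem. Fix a generalized log twisted curve $\bC$ over an arbitrary scheme $S$, with indices $c_\nu$ at the nodes, and a contraction $q:C\to D$ of marked curves.

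\begin{defn}[{\cite[6.1]{OW}}]\label{D:contraction}
Let $\bD=(D,\{t_i\},\ell_D,\sN^D)$ be a generalized log twisted curve. A \emph{contraction} $(q,\phi'):\bC\to\bD$ over $q$ is given by a morphism of log structures $\phi':M'_{D\to S}\to M'_{C\to S}$ with $\phi'\ell_D=\ell_C\phi_q$, subject to the condition
\begin{equation}\label{E:marks}
\bar q(q^{-1}\sN^D)\subset\oM_{\bC}.
\end{equation}
Its composite with $(r,\rho'):\bD\to\bE$ is $(rq,\phi'\rho')$.
\end{defn}

The map $\bar\phi'$ on characteristic sheaves is necessarily the restriction of the $\Q$-linear map $\bar\phi_q$. So the indices $d_\mu$ of $\bD$ satisfy
\begin{equation}\label{E:nodes}
\bar\phi_q(\delta_\mu/d_\mu)\in\oM'_{C\to S}\quad\text{for every node $\mu$ of $D$.}
\end{equation}
By \ref{P:log}(iii), this says that $d_\mu$ divides $c_\nu$ for all $\nu\in J(\mu)$.

\subsection{Pullback of types}
The square \eqref{E:square} induces a homomorphism $q^{-1}T_D\to T_C$. For a subsheaf of groups $\sB\subset T_D$, let $q^*\sB\subset T_C$ be the image of $q^{-1}\sB$. Then $q^*$ takes types to types and commutes with arbitrary sums. For a second contraction $r:D\to E$ we have $(rq)^*=q^*r^*$.

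\begin{prop}\label{P:key}
Let $\sB$ be a type on $D$, corresponding to a pair $(d,\sN^D)$. Then $q^*\sB\subset\sA_{\bC}$ if and only if \eqref{E:marks} and \eqref{E:nodes} both hold.
\end{prop}

\begin{proof}
All three conditions concern stalks, so we may assume that $S$ is the spectrum of an algebraically closed field.

Assume \eqref{E:marks} and \eqref{E:nodes}, and let $x$ be a point of $C$. If $q(x)$ is a smooth point, the inclusion at $x$ follows by projecting \eqref{E:marks} to $T_C$. If $q(x)$ is a node $\mu$, then $x$ is unmarked, so $T_{C,x}=0$ unless $x$ is a node $\nu$. If $\nu\in J(\mu)$ then $d_\mu\mid c_\nu$, so $\sA_{\bC,\nu}$ contains all the $d_\mu$-torsion of $T_{C,\nu}$. If $\nu\notin J(\mu)$, then $\bar q(u_\mu)+\bar q(v_\mu)=\bar\phi_q(\delta_\mu)$ involves neither $u_\nu$ nor $v_\nu$. The same is then true of $\bar q(u_\mu)$, so $(q^*\sB)_\nu=0$.

Conversely, assume $q^*\sB\subset\sA_{\bC}$, and let $y$ be a point of $D$. If $y$ is smooth let $a\in\sN^D_y$, and if $y$ is a node $\mu$ let $a$ be $u_\mu/d_\mu$ or $v_\mu/d_\mu$. Extend $a$ to a section of $\oM_{D,\Q}$, with class in $\sB$, on a connected \'etale neighborhood $U$ of $y$. This section vanishes at the generic point of some branch through $y$. The scheme $V=C\times_DU$ surjects onto $U$, and it is connected because $\Gamma(V,\sO_V)=\Gamma(U,\sO_U)$.

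By hypothesis $\bar q(a)$ maps to zero in $T_C/\sA_{\bC}$. By \eqref{E:exact}, its class modulo $\oM_{\bC}^{\gp}$ is thus a section of a constant sheaf on $V$. This section vanishes at some point, hence everywhere. Since $\bar q(a)$ has nonnegative coordinates, it lies in $\oM_{\bC,x}$ for every $x$ over $y$. For smooth $y$ this is \eqref{E:marks}. For $y=\mu$, adding the two choices of $a$ gives $\bar\phi_q(\delta_\mu/d_\mu)\in\oM_{\bC,x}$, and \eqref{E:nodes} follows from the injectivity in \eqref{E:exact}.
\end{proof}

\subsection{Initial contractions}
Define
\[
\sB_{\max}:=\sum\{\sB\mid\sB\text{ is a type on $D$ with }q^*\sB\subset\sA_{\bC}\}\subset T_D.
\]
For nonempty $I\subset\{1,\dots,n\}$ put $D_I=\bigcap_{i\in I}t_i(S)$. The following is the precise form of \ref{T:intro}.

\begin{thm}\label{T:main}
Let $S$ be any scheme.
\begin{enumerate}
\item[(i)] The contraction $q$ extends to an initial contraction $\bC\to\bD$ if and only if $\sB_{\max}$ is a type. In that case $\sA_{\bD}=\sB_{\max}$.
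\item[(ii)] This condition holds if the connected components of $Z_D$ and of each $D_I$ are open. In particular it holds if $S$ is locally noetherian or is the spectrum of a local ring.
\end{enumerate}
\end{thm}

We first note two consequences of \ref{P:key}.

\begin{lem}\label{L:realize}
If $\sB$ is a type on $D$ with $q^*\sB\subset\sA_{\bC}$, then there is a contraction $\bC\to\bD$ over $q$ with $\sA_{\bD}=\sB$.
\end{lem}

\begin{proof}
Let $\sB$ correspond to $(d,\sN^D)$, so that \eqref{E:marks} and \eqref{E:nodes} hold. Let $P\subset\oM_{D\to S,\Q}$ be the direct image of the locally constant sheaf $\frac1d\N$ on $Z_D$. By \eqref{E:nodes} and \ref{P:log}(iii), the map $\bar\phi_q$ embeds $P$ in $\oM'_{C\to S}$. Its preimage $M'_{D\to S}\subset M'_{C\to S}$ is an integral log structure with characteristic sheaf $P$. Local lifts of the sections $\delta_\mu/d_\mu$ give a chart, because at each nearby point those sections which remain nonzero form a basis of the stalk of $P$. So $M'_{D\to S}$ is fine, and $\ell_C\phi_q$ factors through a simple morphism $\ell_D:M_{D\to S}\to M'_{D\to S}$ with indices $d$. Take $\phi'$ to be the inclusion.
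\end{proof}

\begin{lem}\label{L:factor}
Let $(q,\phi'):\bC\to\bD$ and $(p,\psi'):\bC\to\bE$ be contractions, and suppose that $p=rq$ for an $S$-morphism $r$. Then $r$ is unique and is a contraction. Moreover $(p,\psi')$ factors through $(q,\phi')$ if and only if $r^*\sA_{\bE}\subset\sA_{\bD}$, and the factorization is then unique.
\end{lem}

\begin{proof}
The equalizer of two choices of $r$ is a closed subspace of $D$ through which $q$ factors. It is all of $D$ because $\sO_D=q_*\sO_C$. The map $r$ is surjective and respects the markings, and $Rr_*\sO_D=Rp_*\sO_C=\sO_E$. So it is a contraction.

Apply \ref{P:key} to $\bD$ and $r$. It shows that the inclusion of types is necessary. Conversely, the inclusion gives \eqref{E:marks} and \eqref{E:nodes} for $r$. The latter says that $\bar\phi_r(\oM'_{E\to S})\subset\oM'_{D\to S}$. Applying $\bar\phi_q$, we find that the image of $\bar\psi'$ lies in that of $\bar\phi'$. Now $\bar\phi'$ is injective, and a fine log structure is an $\sO^*$-torsor over its characteristic sheaf. So $\phi'$ identifies $M'_{D\to S}$ with the full preimage in $M'_{C\to S}$ of the image of $\bar\phi'$. Hence $\psi'=\phi'\rho'$ for a unique morphism of log structures $\rho'$. Finally
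\[
\phi'\rho'\ell_E=\ell_C\phi_p=\ell_C\phi_q\phi_r=\phi'\ell_D\phi_r ,
\]
and cancelling $\phi'$ shows that $(r,\rho')$ is a contraction.
\end{proof}

\begin{proof}[Proof of \ref{T:main}]
(i) Since $q^*$ commutes with sums, $q^*\sB_{\max}\subset\sA_{\bC}$. If $\sB_{\max}$ is a type, \ref{L:realize} gives a contraction $\bC\to\bD$ with $\sA_{\bD}=\sB_{\max}$. For any contraction $\bC\to\bE$ over a map $p=rq$, we have
\[
q^*(r^*\sA_{\bE})=p^*\sA_{\bE}\subset\sA_{\bC}
\]
by \ref{P:key}. So $r^*\sA_{\bE}$ is one of the types summed in $\sB_{\max}$, and \ref{L:factor} gives the unique factorization.

Conversely, let $\bC\to\bD$ be initial. Then $\sA_{\bD}$ is one of the types summed in $\sB_{\max}$, by \ref{P:key}. It contains all the others, by \ref{L:realize} and by \ref{L:factor} with $r=\mathrm{id}$. So $\sB_{\max}=\sA_{\bD}$ is a type.

(ii) Let $U\subset S$ be an affine open. It suffices to show that the types $\sB$ on $D$ with $q^*\sB\subset\sA_{\bC}$ have only finitely many restrictions to $D_U$. Choose $m>0$ killing $\sA_{\bC}$ on the quasi-compact space $C_U$. Then $m$ kills each such $\sB$ on $D_U$. At a node $\mu$ this holds because $d_\mu\mid c_\nu$ for $\nu$ in the nonempty set $J(\mu)$. At $t_i(\bar s)$ it holds because, by \ref{P:log}(ii), the $i$th coordinate of an element of $\sB$ equals the $i$th coordinate of its pullback at $s_i(\bar s)$.

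A type $\sB$ is determined by the function $d$ on $Z_D$ and by the functions on the $D_I$ which send $y$ to the image of $\sB_y$ in $(\Q/\Z)^I$. These functions are locally constant. Over $U$ they take values in finite sets depending only on $m$ and $n$. The connected components of $Z_D$ and the $D_I$ are open, so only finitely many of them meet $D_U$. This gives the required finiteness.

For the last assertion, note that $Z_D$ and the $D_I$ are finite over $S$. They are locally noetherian if $S$ is. If $S$ is local they are semilocal, and so have finitely many connected components.
\end{proof}

\begin{rem}
Over an algebraically closed field, $T_D$ is a finite sum of skyscraper sheaves, so $\sB_{\max}$ can be found one point at a time. Then $d_\mu=\gcd\{c_\nu\mid\nu\in J(\mu)\}$, and $\sN^D$ is the largest subsheaf satisfying \eqref{E:marks}. This is the contraction constructed in \cite[6.17--6.19]{OW}.
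\end{rem}

\section{The hypothesis on the base}\label{S:base}

In this section we show that initial contractions cannot be constructed locally on $S$, and that they need not exist when $S$ is arbitrary.

\begin{example}\label{E:line}
Let $D$ be the projective line over $\mathbf A^1=\Spec\Q[\tau]$, with coordinate $z$ and one marking $t_1=\{z=0\}$. Let $q:C\to D$ be the blowup of the point $z=\tau=0$, and let $s_1$ be the strict transform of $t_1$. Define $\bC$ by $\ell_C=\mathrm{id}$ and $\sN=s_{1*}\frac12\N$. The only node $\nu$ of $C$ has the equation $zw=\tau$. Since $z$ is also an equation of $t_1$, we have $\bar q(e_1)=u_\nu$ at $\nu$.

Pull this family back along a morphism $S\to\mathbf A^1$. A type on $D_S$ has the form $\sB=t_{1*}(\frac1m\Z/\Z)$ for a locally constant function $m:S\to\Z_{>0}$. Looking along $s_1$ and at the nodes, we find
\begin{equation}\label{E:m}
q^*\sB\subset\sA_{\bC_S}\iff m\mid2\text{ everywhere, and $m=1$ wherever $\tau=0$.}
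\end{equation}
So the initial contraction has $m=1$ for $S=\mathbf A^1$, and $m=2$ for the open subscheme $S=\mathbf A^1\setminus\{0\}$.

In \cite[6.19]{OW} the sheaf $\sN^D$ is defined as a fiber product, which is the largest subsheaf satisfying \eqref{E:marks}. For $S=\mathbf A^1$ its stalks along $t_1$ are $\frac12\N$ for $\tau\neq0$ and $\N$ for $\tau=0$. It is therefore not admissible, contrary to \cite[6.20]{OW}. This is why $\sB_{\max}$ is defined as a sum of types given on all of $D$.
\end{example}

\begin{example}\label{E:counter}
Let $R$ be the ring of sequences $(a_j)_{j\geq1}$ of rational numbers which agree with a polynomial in $j$ for all large $j$. Map $S=\Spec R$ to $\mathbf A^1$ by $\tau=(1,2,3,\dots)$, and pull back the family of \ref{E:line}.

The $j$th coordinate defines an open and closed point $p_j\in S$ at which $\tau\neq0$. These points are dense, since an element of $R$ vanishing at all of them is zero. Evaluating the eventual polynomial at $0$ defines a point $o\in S$ at which $\tau=0$.

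For each $j$, the function $m$ equal to $2$ at $p_j$ and to $1$ elsewhere satisfies \eqref{E:m}. Hence the stalk of $\sB_{\max}$ along $t_1$ has order $2$ over every $p_j$. By \eqref{E:m} it has order $1$ over $o$. This order is not locally constant, so $\sB_{\max}$ is not a type. By \ref{T:main}(i), the contraction $C_S\to D_S$ does not extend to an initial contraction of $\bC_S$.
\end{example}

\end{document}
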